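\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\W}{W_0^{1,p}(\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A level set proof of compactness]{A level set proof of compactness for
quasilinear elliptic equations with double critical terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded $C^1$ domain $\Om\subset\R^N$ whose closure contains the origin,
consider the Dirichlet problem for
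\[
-\Delta_pu=\mu|u|^{p^*-2}u+\frac{|u|^{p^*(s)-2}u}{|x|^s}+a(x)|u|^{p-2}u,
\]
where $p^*$ and $p^*(s)$ are the critical Sobolev and Hardy--Sobolev exponents.
For $N>p^2+p$ and $a(0)>0$, and under a sign condition on $\pa\Om$ near $0$,
Wang and Xiang showed that bounded sequences of solutions of the subcritical
approximations are precompact, and deduced that the problem has infinitely many
solutions. We give a short, self-contained proof of both results. Compactness
comes from Stampacchia's iteration, applied to the mass of the right hand side
on the level sets of $|u|$. No decomposition into bubbles and no potential
theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $1<p<N$ and $0<s<p$, and put $p^*=Np/(N-p)$, $p^*(s)=(N-s)p/(N-p)$. Let
$\Om\subset\R^N$ be a bounded domain of class $C^1$ such that $0\in\bar\Om$.
Given $\mu\ge0$ and $a\in C^1(\bar\Om)$, we are concerned with weak solutions,
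of arbitrary sign, of
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\mu|u|^{p^*-2}u+\dfrac{|u|^{p^*(s)-2}u}{|x|^s}+a(x)|u|^{p-2}u
 &\text{in }\Om,\\
u=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
where $\Delta_pu=\dv(|\na u|^{p-2}\na u)$. They are the critical points in $\W$
of
\[
I(u)=\frac1p\int_\Om\big(|\na u|^p-a|u|^p\big)dx
-\frac\mu{p^*}\int_\Om|u|^{p^*}dx
-\frac1{p^*(s)}\int_\Om\frac{|u|^{p^*(s)}}{|x|^s}dx .
\]

Problems of this kind go back to Br\'ezis and Nirenberg \cite{BN}. For the
equation without the singular term, with $\mu>0$ and $a$ a positive constant,
infinitely many solutions were found by Devillanova and Solimini \cite{DS} when
$p=2$ and $N>6$, and by Cao, Peng and Yan \cite{CPY} when $N>p^2+p$. Yan and
Yang \cite{YY} included the singular term for $p=2$, assuming negative
principal curvatures at $0$ in case $0\in\pa\Om$. Wang and Xiang \cite{WX} then
treated all $p$, under the weaker hypothesis
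\begin{equation}\label{geo}
\text{either }0\in\Om,\quad\text{or }\ x\cdot\nu(x)\le0\ \text{ for all }
x\in\pa\Om\text{ near }0,
\end{equation}
in which $\nu$ denotes the exterior unit normal.

Since the Palais--Smale condition fails for $I$, these works pass through the
subcritical problems
\begin{equation}\label{Pe}
\begin{cases}
-\Delta_pu=f_\ep(x,u):=\mu|u|^{p^*-2-\ep}u
+\dfrac{|u|^{p^*(s)-2-\ep}u}{|x|^s}+a(x)|u|^{p-2}u&\text{in }\Om,\\
u=0&\text{on }\pa\Om.
\end{cases}
\end{equation}
With $\|u\|=\|\na u\|_{L^p(\Om)}$ and
$F_\ep(x,\xi)=\int_0^\xi f_\ep(x,\tau)d\tau$, the energy of \eqref{Pe} is
\[
I_\ep(u)=\frac1p\|u\|^p-\int_\Om F_\ep(x,u)dx .
\]
Our purpose is to give a simpler proof of the main theorem of \cite{WX}. We
state it together with the $L^\infty$ bound that the proof produces.

\begin{thm}\label{thm1}
Assume \eqref{geo}, $a(0)>0$ and $N>p^2+p$. Let $u_n$ solve \eqref{Pe} with
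$\ep=\ep_n\ge0$, where $\ep_n\to0$ and $\sup_n\|u_n\|<\infty$. Then some
subsequence of $(u_n)$ is bounded in $L^\infty(\Om)$ and converges strongly in
$\W$.
\end{thm}

We also prove the multiplicity theorem of \cite{WX}, in the following form.

\begin{thm}\label{thm2}
Assume \eqref{geo}, $a(0)>0$ and $N>p^2+p$. Then \eqref{P} has solutions with
arbitrarily large energy $I$. In particular it has infinitely many solutions.
\end{thm}

The proof of compactness in \cite{WX} follows the scheme of \cite{DS,CPY}. One
splits $u_n$ into its weak limit and finitely many bubbles, finds the sharp
decay of each bubble, and bootstraps a family of norms with two exponents
adapted to the slowest bubble. Wolff potential estimates and Moser iteration
then control $u_n$ on an annulus, and a Pohozaev identity gives a
contradiction. Recent compactness theorems for other operators also rest on an
analysis of bubbles, either by this scheme \cite{BBD} or through a pointwise
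description of the blow up \cite{CP}.

Of these steps we keep only the annulus and the Pohozaev argument. Our starting
point is that
\[
N>p^2+p\quad\Longleftrightarrow\quad p^*-1<p .
\]
Thus $|u|^p$, which is what the Pohozaev argument controls, grows faster than
the right hand side of the equation. To exploit this, let $\Phi(t)$ be the
integral over $\{|u|>t\}$ of a majorant of $|f_\ep(x,u)|$, and \emph{define} a
length $r$ by $r^{N-p}=\Phi(t)$. A truncation shows that $|u|^{p-1}$ has bounded
averages on all balls of radius $r$. The Pohozaev argument turns this into
$\int_{B_r}|u|^p\le Cr^{N-p}=C\Phi(t)$. Since $p^*-1<p$, we gain a power:
\[
\Phi(t+h)\le Ch^{-\beta}\Phi(t)^{1+\sigma},\qquad\sigma>0 .
\]
Hence $\Phi$ vanishes soon after it becomes small, and this is an $L^\infty$
bound.

Several ingredients are borrowed. The selection of an annulus by the pigeonhole
principle and the local Pohozaev argument come from \cite{DS}. The use of the
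singular term in place of $a$ away from the origin is taken from \cite{WX}; see
also \cite{YY}. The truncation estimate in Section 2 is the usual one for
equations with $L^1$ data \cite{B6}, and was applied to entire solutions of
critical equations by V\'etois \cite{V}. The iteration lemma is due to
Stampacchia \cite{S}. We derive the Pohozaev inequality from convexity and a
one-sided dilation, so that no regularity of $\na u$ is needed. One-sided
dilations were used in this way by Ros-Oton and Serra \cite{RS}, and convexity
plays a similar role in \cite[Theorem A.10]{Log}. What appears to be new is the
choice of $r$ and the resulting recursion for $\Phi$.

Section 2 contains the integral estimates on level sets, and Section 3 the
estimate on small balls. Both theorems are proved in Section 4. The Pohozaev
inequality is derived in Appendix A. Appendix B constructs an odd map which is
needed only for Theorem \ref{thm2}.

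We close with notation. Functions in $\W$ are extended by zero. Integrals are
taken over the part of the indicated set that lies in $\Om$, and over $\Om$ if
no set is indicated. We write $\|\cdot\|_{q,E}$ for the norm of $L^q(E)$, $|E|$
for Lebesgue measure, $p'=p/(p-1)$, and
\[
A_t=\{x\in\Om:|u(x)|>t\}.
\]
From now on \eqref{geo} and $a(0)>0$ are in force, and a \emph{solution} is a
weak solution of \eqref{Pe} for some $0\le\ep\le\ep_0:=(p^*(s)-p)/2$. Constants
may depend on $N,p,s,\mu,a,\Om$, but never on $\ep$ or on the solution.

\section{Integral estimates}

Fix $C_0>0$ so large that the function
\[
g(x,\xi)=C_0\Big(|\xi|^{p^*-1}+\frac{1+|\xi|^{p^*(s)-1}}{|x|^s}\Big)
\]
satisfies $|f_\ep|\le g$, and hence $|F_\ep|\le|\xi|g$, on $\Om\times\R$ for all
$\ep\in[0,\ep_0]$. For a solution $u$, set
\[
\Phi(t)=\int_{A_t}g(x,u)dx,\qquad\beta=\frac{N(p-1)}{N-p}.
\]
The estimate below says that, above the level $t$, the solution lives at the
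scale $\Phi(t)^{1/(N-p)}$.

\begin{prop}\label{level}
Let $u$ be a solution, $0<t\le L$ and $r=\Phi(t)^{1/(N-p)}$. Then, for
$0\le\alpha<p$ and $0<h\le1$,
\[
\int_{A_{t+h}}\frac{|u|^{p-1}}{|x|^\alpha}dx
\le C(\alpha,L)\,h^{-\beta}r^{N-\alpha}.
\]
\end{prop}

Before the proof we collect four elementary inequalities, to be used throughout.
Comparing $E$ with the ball about $0$ of the same measure gives
\begin{equation}\label{weight}
\int_E|x|^{-\alpha}dx\le C|E|^{1-\alpha/N},\qquad0\le\alpha\le p.
\end{equation}
Next let $V(x,\xi)=|\xi|^{p^*-p}+|x|^{-s}|\xi|^{p^*(s)-p}$. For
$v,\varphi\in\W$, H\"older's inequality bounds $\int_EV(x,v)|\varphi|^pdx$ by
\[
\|v\|_{p^*,E}^{p^*-p}\|\varphi\|_{p^*}^p
+\|v\|_{p^*,E}^{p^*(s)-p}\,\big\||x|^{-1}\varphi\big\|_p^s\,
\|\varphi\|_{p^*}^{p-s}.
\]
So the inequalities of Sobolev and Hardy yield
\begin{equation}\label{form}
\int_EV(x,v)|\varphi|^pdx\le\omega\big(\|v\|_{p^*,E}\big)\|\varphi\|^p,
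\qquad\omega(\tau):=C\big(\tau^{p^*-p}+\tau^{p^*(s)-p}\big).
\end{equation}
In particular $\int|x|^{-s}|u|^{p^*(s)}dx$ is bounded on bounded subsets of
$\W$. By H\"older's inequality for the measures $dx$ and $|x|^{-s}dx$, and by
\eqref{weight}, it follows that
\begin{equation}\label{equi}
\int_Eg(x,u)dx\le C(\Lambda)|E|^{1/p^*}\qquad\text{if }\|u\|\le\Lambda .
\end{equation}
Finally, if $k\ge0$ and $v=(|u|-k)_+$, then $|u|=v+k$ on $A_k$, and therefore
\begin{equation}\label{split}
g(x,u)v\le CV(x,v)v^p
+C\Big(k^{p^*}+\frac{1+k^{p^*(s)}}{|x|^s}\Big)\mathbf 1_{A_k},
\end{equation}
with $C$ independent of $k$.

\begin{proof}[Proof of Proposition \ref{level}]
Let $T_{t,\lambda}u=\min\{(|u|-t)_+,\lambda\}$. Testing \eqref{Pe} with
$\sgn(u)T_{t,\lambda}u$, we get
\begin{equation}\label{trunc}
\|T_{t,\lambda}u\|^p\le\int g(x,u)\,T_{t,\lambda}u\,dx
\qquad\text{for all }t,\lambda>0.
\end{equation}
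The right hand side is at most $\lambda r^{N-p}$. By Sobolev's inequality the
left hand side is at least $c\lambda^p|A_{t+\lambda}|^{p/p^*}$. Thus
$|A_{t+\lambda}|\le C\lambda^{-\beta}r^N$. On
$A_{t+2^jh}\setminus A_{t+2^{j+1}h}$ we have $|u|\le(L+2)2^j$, so \eqref{weight}
gives
\[
\int_{A_{t+h}}\frac{|u|^{p-1}}{|x|^\alpha}dx
\le C\sum_{j\ge0}2^{j(p-1)}\big((2^jh)^{-\beta}r^N\big)^{1-\alpha/N}
\le Ch^{-\beta}r^{N-\alpha}.
\]
The series converges because $\alpha<p$ means $\beta(1-\alpha/N)>p-1$.
\end{proof}

We shall use Stampacchia's lemma \cite{S} twice.

\begin{lem}\label{iter}
Let $C_1,b,\sigma>0$, and let $Y:[0,1]\to[0,\infty)$ be nonincreasing, with
\[
Y(t+h)\le C_1h^{-b}Y(t)^{1+\sigma}\qquad\text{for }0\le t<t+h\le1.
\]
If $C_1Y(0)^\sigma\le2^{-b-b/\sigma}$, then $Y(1)=0$.
\end{lem}

\begin{proof}
Induction on $j$ gives $Y(1-2^{-j})\le2^{-jb/\sigma}Y(0)$.
\end{proof}

Its first application is the well known boundedness of an individual solution.
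We assume only \eqref{trunc}, so that weak limits of solutions will be covered
too.

\begin{lem}\label{bounded}
Every $u\in\W$ which satisfies \eqref{trunc} is bounded.
\end{lem}

\begin{proof}
For $k\ge1$ and $t\in[0,1]$, put $Y(t)=k^{p^*}|A_{k(1+t)}|$ and
$v=(|u|-k(1+t))_+$. Let $\lambda\to\infty$ in \eqref{trunc} and apply
\eqref{split}, \eqref{form} and \eqref{weight}:
\[
\|v\|^p\le C\omega\big(\|u\|_{p^*,A_k}\big)\|v\|^p+CY(t)+CY(t)^{1-s/N}.
\]
Here $C$ is independent of $k$, and $Y(0)\le\|u\|_{p^*,A_k}^{p^*}\to0$ as
$k\to\infty$. For large $k$ we therefore have $\|v\|^p\le CY(t)^{1-s/N}$, and
\[
h^{p^*}Y(t+h)\le\|v\|_{p^*}^{p^*}\le CY(t)^{(N-s)/(N-p)}.
\]
Since $s<p$, Lemma \ref{iter} gives $|A_{2k}|=0$ for large $k$.
\end{proof}

\section{Estimates on small balls}

This section is devoted to a reverse H\"older inequality. It holds on every
small ball, whether or not the solution concentrates there.

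\begin{prop}\label{ball}
For each $\Lambda>0$ there are $K,r_0,C>0$ such that every solution with
$\|u\|\le\Lambda$ satisfies
\[
\int_{B_r(y)}|u|^pdx\le
Cr^{N-p}\Big(1+r^{-N}\int_{B_{Kr}(y)}|u|^{p-1}dx\Big)^{p'}
\]
for all $y\in\R^N$ and $0<r\le r_0$.
\end{prop}

We first prove a Caccioppoli inequality on sets where $u$ is small in $L^{p^*}$.

\begin{lem}\label{cacc}
There is $\delta>0$ with the following property. Let $u$ be a solution and
$E\subset\R^N$ a bounded open set with $\|u\|_{p^*,E}\le\delta$. Let $r>0$,
$E'=\{x:B_r(x)\subset E\}$, $0\le k\le L$ and $v=(|u|-k)_+$. Then, with
$C=C(L)$,
\[
\int_{E'}\Big(|\na v|^p+\frac{v^p}{r^p}+g(x,u)v\Big)dx
\le Cr^{N-p}\Big(r^{-N}\int_Ev^{p-1}dx\Big)^{p'}
+C\int_{E\cap A_k}\frac{dx}{|x|^s}.
\]
\end{lem}

\begin{proof}
Let $\zeta=\min\{1,\dist(\cdot,\R^N\setminus E)/r\}$ and
$m=1+\frac N{p(p-1)}$. Put
\[
Z_1=r^{-p}\int\zeta^{(m-1)p}v^pdx,\qquad
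Z_2=\int\zeta^{mp}g(x,u)v\,dx,\qquad Z=Z_1+Z_2<\infty .
\]
Testing \eqref{Pe} with $\sgn(u)\zeta^{mp}v$ gives
\[
\int\zeta^{mp}|\na v|^pdx
\le\frac{mp}r\int(\zeta^m|\na v|)^{p-1}\zeta^{m-1}v\,dx+Z_2 .
\]
By Young's inequality, $\int\zeta^{mp}|\na v|^pdx+\|\zeta^mv\|^p\le CZ$. Since
$\zeta=1$ on $E'$, it remains to bound $Z$.

By \eqref{split} and \eqref{form},
\[
Z_2\le C\omega(\delta)Z+C(L)\int_{E\cap A_k}|x|^{-s}dx,
\]
and we fix $\delta$ so that $C\omega(\delta)\le1/4$. The exponent $m$ satisfies
$\frac p{p^*}(1-\frac1m)+\frac{p'}m=1$. Hence the inequalities of H\"older,
Sobolev and Young give
\[
Z_1\le r^{-p}\|\zeta^mv\|_{p^*}^{p(1-1/m)}\Big(\int_Ev^{p-1}dx\Big)^{p'/m}
\le\frac Z4+Cr^{-mp}\Big(\int_Ev^{p-1}dx\Big)^{p'}.
\]
Add the two estimates, absorb $Z/2$, and note that $-mp=N-p-Np'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
Choose an integer $J=J(\Lambda)\ge1$ with $\|u\|_{p^*}^{p^*}\le J\delta^{p^*}$,
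and let $K=3J+1$. One of the disjoint annuli
\[
\{(3j-2)r<|x-y|<(3j+1)r\},\qquad j=1,\dots,J,
\]
call it $E$, satisfies $\|u\|_{p^*,E}\le\delta$. The set $E'$ is its middle
third. Take $\phi\in C_0^\infty(B_{Kr}(y))$ with $0\le\phi\le1$, $\phi=1$ on
$B_r(y)$ and $|\na\phi|\le2r^{-1}\mathbf 1_{E'}$. For small $r$, the Pohozaev
inequality (Proposition \ref{poho} with $R=Kr$) gives
\[
\int_{B_r(y)}|u|^pdx\le Cr^N
+C\int_{E'}\Big(|\na u|^p+\frac{|u|^p}{r^p}+g(x,u)|u|\Big)dx .
\]
Now apply Lemma \ref{cacc} with $k=0$, and use
$r^N+\int_E|x|^{-s}dx\le Cr^{N-p}$.
\end{proof}

\section{Proof of main results}

From here on $N>p^2+p$. The next proposition is the heart of the proof.

\begin{prop}\label{key}
For all $\Lambda>0$ and $M\ge1$ there is $\eta>0$ such that every solution with
$\|u\|\le\Lambda$ and $|A_M|\le\eta$ satisfies $|u|\le M+1$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\Lambda$ and $M$. Put $L=M+2$. We claim
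that there are $C,\sigma>0$ such that, for all sufficiently small $\eta$,
\begin{equation}\label{rec}
\Phi(t+h)\le Ch^{-\beta}\Phi(t)^{1+\sigma}
\qquad\text{for }M\le t<t+h\le M+1 .
\end{equation}
By \eqref{equi}, $\Phi(M)\le C\eta^{1/p^*}$. So for small $\eta$ the claim and
Lemma \ref{iter} give $\Phi(M+1)=0$. As $g>0$, this is the assertion.

To prove \eqref{rec}, we may assume that $r:=\Phi(t)^{1/(N-p)}$ is positive.
Taking $\eta$ small, we also have $r\le\min\{r_0,1/(2L)\}$. Let
$v=(|u|-t-1)_+$.

\emph{Step 1.} We show that
\begin{equation}\label{Lp}
\int v^pdx\le Cr^{N-p}.
\end{equation}
Proposition \ref{level} with $h=1$ gives
\begin{equation}\label{two}
\int_{A_{t+1}}|u|^{p-1}dx\le Cr^N,\qquad
\int_{A_{t+1}}\frac{|u|^{p-1}}{|x|^s}dx\le Cr^{N-s}.
\end{equation}
Since $|u|\le L$ outside $A_{t+1}$, it follows that
$\int_{B_{Kr}(y)}|u|^{p-1}dx\le Cr^N$ for every $y$. By Proposition \ref{ball},
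\begin{equation}\label{each}
\int_{B_r(y)}|u|^pdx\le Cr^{N-p}\qquad\text{for every }y\in\R^N .
\end{equation}
Cover $\R^N$ by balls $B_r(y_i)$ whose doubles overlap at most $C(N)$ times.
There are at most $C(\Lambda)$ indices $i$ with
$\|u\|_{p^*,B_{2r}(y_i)}>\delta$. By \eqref{each}, these balls contribute at most
$Cr^{N-p}$ to \eqref{Lp}. For the other indices we use Lemma \ref{cacc} with
$E=B_{2r}(y_i)$ and $k=t+1$. The power $p'$ there may be replaced by $1$,
because $r^{-N}\int v^{p-1}dx\le C$. Thus
\[
\int_{B_r(y_i)}v^pdx\le
C\int_{B_{2r}(y_i)\cap A_{t+1}}\Big(1+\frac{r^p}{|x|^s}\Big)|u|^{p-1}dx .
\]
By \eqref{two}, these terms add up to at most $Cr^N$. This proves \eqref{Lp}.

\emph{Step 2.} For $s<\alpha<p$, let $\theta=(p^*(s)-p)\alpha/(\alpha-s)$. As
$\alpha$ increases to $p$, the number $\theta$ decreases to
\[
p^*-p=\frac{p^2}{N-p}<1 .
\]
This is the only use of the assumption on $N$. Fix $\alpha$ with $\theta<1$. On
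$A_{t+h}$ we have $|u|\ge1$, so Young's inequality gives
\[
g(x,u)\le CV(x,u)|u|^{p-1}\le C\big(|x|^{-\alpha}+|u|^\theta\big)|u|^{p-1}.
\]
Where $|u|\le1/r$, we have $|u|^\theta\le r^{-\theta}$. Where $|u|>1/r\ge2L$, we
have $|u|\le2v$, and so $|u|^{\theta+p-1}\le r^{1-\theta}(2v)^p$. Proposition
\ref{level} and \eqref{Lp} now yield
\begin{align*}
\Phi(t+h)&\le C\int_{A_{t+h}}\big(|x|^{-\alpha}+r^{-\theta}\big)|u|^{p-1}dx
+Cr^{1-\theta}\int v^pdx\\
&\le Ch^{-\beta}r^{N-p}\big(r^{p-\alpha}+r^{p-\theta}+r^{1-\theta}\big).
\end{align*}
This is \eqref{rec} with $\sigma=\min\{p-\alpha,1-\theta\}/(N-p)$.
\end{proof}

To pass from weak to strong convergence we use the convexity of $\|\cdot\|^p$.
For all $u,w\in\W$ it gives
\begin{equation}\label{convex}
\frac1p\|w\|^p-\frac1p\|u\|^p
\ge\int f_\ep(x,u)(w-u)dx+\langle I_\ep'(u),w-u\rangle ,
\end{equation}
and the last term vanishes when $u$ solves \eqref{Pe}.

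\begin{proof}[Proof of Theorem \ref{thm1}]
Along a subsequence, $\ep_n\le\ep_0$, and $u_n\to u$ weakly in $\W$ and almost
everywhere. By \eqref{equi} and Vitali's theorem, $g(x,u_n)\to g(x,u)$ in
$L^1(\Om)$. The functions $T_{t,\lambda}u_n$ are bounded by $\lambda$, and they
converge to $T_{t,\lambda}u$ almost everywhere and weakly in $\W$. Hence $u$
inherits \eqref{trunc} from $u_n$, and $u$ is bounded by Lemma \ref{bounded}.

Let $M=\|u\|_\infty+1$. Then $|\{|u_n|>M\}|\to0$, so Proposition \ref{key} gives
$|u_n|\le M+1$ for large $n$. By \eqref{convex} and dominated convergence,
\[
\frac1p\|u\|^p-\frac1p\|u_n\|^p\ge\int f_{\ep_n}(x,u_n)(u-u_n)dx\to0 .
\]
Thus $\limsup\|u_n\|\le\|u\|$. Since $\W$ is uniformly convex, $u_n\to u$
strongly.
\end{proof}

For the second theorem we use a symmetric minimax in the manner of
\cite{AR,R}, with bounds that do not depend on $\ep$.

\begin{proof}[Proof of Theorem \ref{thm2}]
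Fix $\vartheta\in(p,p+\ep_0)$. Since $p^*(s)-\ep\ge p+\ep_0$ and $\Om$ is bounded,
\begin{equation}\label{super}
F_\ep(x,\xi)\ge c|\xi|^{p+\ep_0}-C,\qquad
\xi f_\ep(x,\xi)-\vartheta F_\ep(x,\xi)\ge-C
\end{equation}
with $c>0$. The second inequality gives
\begin{equation}\label{coerc}
\Big(\frac1p-\frac1\vartheta\Big)\|u\|^p
\le I_\ep(u)-\frac1\vartheta\langle I_\ep'(u),u\rangle+C .
\end{equation}
So a Palais--Smale sequence $(w_n)$ of $I_\ep$ is bounded, and a subsequence
converges to some $w$ weakly and almost everywhere. If $\ep>0$, then
$\int f_\ep(x,w_n)(w-w_n)dx\to0$ by subcritical growth and Vitali's theorem, and
\eqref{convex} gives strong convergence as above. Thus $I_\ep$ satisfies the
Palais--Smale condition for $0<\ep\le\ep_0$.

By \eqref{split} with $k=0$ and \eqref{form}, there is $\eta>0$ such that
$I_\ep(u)\ge\frac1{2p}\|u\|^p-C$ whenever $\|u\|_{p^*}\le\eta$. Let $b>0$ be
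arbitrary, and choose $R$ with $R^p/(2p)-C\ge b$. Proposition \ref{odd} provides
an odd continuous map $P:\W\to\R^J$, independent of $\ep$, such that
\[
I_\ep\ge b\quad\text{on}\quad\Sigma=\{u:\|u\|=R,\ P(u)=0\}.
\]
Fix a subspace of $\W$ of dimension $J+1$. By \eqref{super}, it contains a closed
ball $D$ about $0$, of radius larger than $R$, such that $I_\ep\le0$ on $\pa D$
and $I_\ep\le b'$ on $D$. Both $D$ and $b'$ are independent of $\ep$. Let
$\Gamma$ be the set of odd continuous maps $\gamma:D\to\W$ which are the identity
on $\pa D$, and let
\[
c_\ep=\inf_{\gamma\in\Gamma}\max_{w\in D}I_\ep(\gamma(w)).
\]
For $\gamma\in\Gamma$, the set $\{w\in D:\|\gamma(w)\|<R\}$ is a bounded, open,
symmetric neighborhood of $0$ in the subspace. By the Borsuk--Ulam theorem,
$P\circ\gamma$ vanishes at a point of its boundary. Hence $\gamma(D)$ meets
$\Sigma$, and $b\le c_\ep\le b'$.

For $\ep>0$, the number $c_\ep$ is a critical value of $I_\ep$. Otherwise the
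deformation theorem for even $C^1$ functionals with the Palais--Smale condition
\cite[Theorem A.4]{R} would give $\tau>0$ and an odd homeomorphism of $\W$ which
fixes $\{I_\ep\le0\}$ pointwise and maps $\{I_\ep\le c_\ep+\tau\}$ into
$\{I_\ep\le c_\ep-\tau\}$. This contradicts the definition of $c_\ep$.

Now let $\ep_n\downarrow0$, and let $u_n$ be a critical point of $I_{\ep_n}$ at
the level $c_{\ep_n}$. By \eqref{coerc} the sequence is bounded. By Theorem
\ref{thm1} and dominated convergence, a subsequence converges to a solution $u$
of \eqref{P} with $I(u)=\lim c_{\ep_n}\ge b$.
\end{proof}

\appendix

\section{A local Pohozaev inequality}

Here we prove the inequality used in Section 3. The hypotheses \eqref{geo} and
$a(0)>0$ enter only through it.

\begin{prop}\label{poho}
There are $R_0,C>0$ with the following property. If $u$ is a solution,
$B=B_R(y)$ with $R\le R_0$, and $\phi\in C_0^\infty(B)$ with $0\le\phi\le1$, then
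\[
\int\phi|u|^pdx\le CR^N
+CR\int|\na\phi|\Big(|\na u|^p+\frac{|u|^p}{R^p}+g(x,u)|u|\Big)dx .
\]
\end{prop}

We may assume that $B$ meets $\Om$. The first task is to choose a center of
dilation.

\begin{lem}\label{center}
If $R_0$ is small enough, then for each such ball $B$ there is $z\in\R^N$ such
that
\begin{enumerate}
\item[(i)] $|x-z|<10R$ for all $x\in B$;
\item[(ii)] either $z=0$, or $|x-z|\le|x|/2$ for all $x\in B$;
\item[(iii)] $z+\lambda(x-z)\notin\Om$ for all $x\in B\setminus\Om$ and
$0<\lambda\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|y|\le9R$, take $z=y_0=0$. If $|y|>9R$ and $B\subset\Om$, take $z=y$.
Otherwise pick $y_0\in B\cap\pa\Om$ and take $z=y_0+2R\nu(y_0)$. In the last two
cases $|x-z|\le4R\le|x|/2$ on $B$. This proves (i) and (ii).

Assertion (iii) is empty when $B\subset\Om$, and for small $R_0$ this includes
the case $z=0\in\Om$. In the remaining cases $y_0\in\pa\Om$. Use orthonormal
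coordinates $(x',x_N)$ with origin $z$ and last axis $-\nu(y_0)$. Since $\pa\Om$
is compact and $C^1$, we can choose $R_0$, independently of $y_0$, so that in the
cylinder $\{|x'|<10R,\ |x_N|<10R\}$ the domain is $\{x_N>\psi(x')\}$, with
$\psi\in C^1$ and $|\na\psi|\le1/2$. Consider the inequality
\[
x'\cdot\na\psi(x')\le\psi(x').
\]
If $z=0$, it holds for $|x'|<10R$, because it is a restatement of \eqref{geo}. If
$z\ne0$, it holds for $|x'|<2R$, because $\psi(0)=2R$. In both cases this range
contains the projection of $B$. Therefore $\psi(\lambda x')/\lambda$ is
nonincreasing in $\lambda\in(0,1]$ for each $x\in B$. So $x_N\le\psi(x')$ implies
$\lambda x_N\le\psi(\lambda x')$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{poho}]
Write $f$, $F$, $\na_xF$ for $f_\ep$, $F_\ep$, $\na_xF_\ep$ evaluated at
$(x,u(x))$. Let $X(x)=\phi(x)(x-z)$ and $\Psi_\tau(x)=x-\tau X(x)$. For small
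$\tau>0$, the map $\Psi_\tau$ is a diffeomorphism of $\R^N$, and
$\Psi_\tau^{-1}(\Om)\subset\Om$ by (iii). Hence $u_\tau=u\circ\Psi_\tau$ belongs
to $\W$, and the convexity inequality \eqref{convex} gives
\begin{equation}\label{quot}
\frac{\|u_\tau\|^p-\|u\|^p}{p\tau}\ge\int f\,\frac{u_\tau-u}\tau\,dx
=-\int fX\cdot\Big(\int_0^1(\na u)\circ\Psi_{\lambda\tau}\,d\lambda\Big)dx .
\end{equation}
The inner integral tends to $\na u$ in $L^p$ as $\tau\to0$. Moreover $u$ is
bounded by Lemma \ref{bounded}, and $|X|\le|x|$ by (ii). So $fX=O(|x|^{1-s})$,
which lies in $L^{p'}(\Om)$ because $(s-1)p'<p<N$. The right hand side of
\eqref{quot} thus tends to
\[
-\int fX\cdot\na u\,dx=\int\big(F\dv X+X\cdot\na_xF\big)dx .
\]
The origin does not affect this integration by parts, since cutting off
$B_\rho(0)$ produces an error $O(\rho^{N-s})$. After the change of variables
$x\mapsto\Psi_\tau(x)$ in $\|u_\tau\|^p$, we see that the left hand side of
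\eqref{quot} tends to
\[
\int\Big(\frac1p|\na u|^p\dv X-|\na u|^{p-2}\na u\cdot DX\,\na u\Big)dx .
\]
Now $DX=\phi\,\mathrm{Id}+(x-z)\otimes\na\phi$, so by (i) we obtain
\[
\int\phi\big(NF+(x-z)\cdot\na_xF\big)dx
\le\frac{N-p}p\int\phi|\na u|^pdx+CR\int|\na\phi|\big(|\na u|^p+|F|\big)dx .
\]
Testing \eqref{Pe} with $\phi u$ and using Young's inequality, we also have
\[
\int\phi|\na u|^pdx\le\int\phi fu\,dx
+R\int|\na\phi|\Big(|\na u|^p+\frac{|u|^p}{R^p}\Big)dx .
\]
Recall that $|F|\le g(x,u)|u|$. It therefore suffices to show that
$H:=NF+(x-z)\cdot\na_xF-\frac{N-p}pfu$ satisfies $H\ge c|u|^p-C$ on $B\cap\Om$,
with $c>0$. Writing $q=p^*(s)-\ep$, we compute
\begin{align*}
H={}&\mu\Big(\frac N{p^*-\ep}-\frac{N-p}p\Big)|u|^{p^*-\ep}
+\Big(\frac{N-s}q-\frac{N-p}p\Big)\frac{|u|^q}{|x|^s}\\
&+\frac sq\,\frac{z\cdot x}{|x|^2}\,\frac{|u|^q}{|x|^s}
+\Big(a+\frac1p(x-z)\cdot\na a\Big)|u|^p .
\end{align*}
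The first line is nonnegative. If $z=0$, then $|x|<10R_0$ on $B$, and so
$H\ge\frac12a(0)|u|^p$ for small $R_0$. If $z\ne0$, then $z\cdot x\ge|x|^2/2$ by
(ii). Since $\Om$ is bounded and $q\ge p+\ep_0$, in this case
$H\ge c|u|^q-C|u|^p\ge|u|^p-C$.
\end{proof}

\section{An odd map into a finite dimensional space}

In subcritical problems the minimax levels are pushed up by a finite dimensional
projection. The following nonlinear map does the same at the critical exponent.
Its construction combines truncation with Poincar\'e's inequality, in the spirit
of \cite{L}, and thresholding of coefficients, as in nonlinear approximation
\cite{DKLT}. For the related decay of the Bernstein numbers of the Sobolev
embedding, see \cite{LM}.

\begin{prop}\label{odd}
For all $R,\eta>0$ there are an integer $J\ge1$ and an odd continuous map
$P:\W\to\R^J$ such that $\|u\|\le R$ and $P(u)=0$ imply $\|u\|_{p^*}\le\eta$.
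\end{prop}

\begin{proof}
For $j\in\mathbb Z$, let $u^j=\sgn(u)T_{2^j,2^j}u$. Then $\sum_j|u^j|=|u|$ and
$\sum_j\|u^j\|^p=\|u\|^p$. Let $\kappa>0$. For each $j$, tile $\R^N$ by cubes $Q$
of volume $\kappa2^{-jp^*}$, and set
\[
b_{j,Q}(u)=\frac1{2^j|Q|}\int_Qu^jdx\in[-1,1].
\]
These functionals are odd and continuous. Enumerate them as $b_1,b_2,\dots$.

Suppose that $\|u\|\le R$ and $|b_i(u)|\le1/2$ for all $i$. On
$Q\cap A_{2^{j+1}}$, the function $u^j$ then differs from its mean over $Q$ by at
least $2^{j-1}$. Poincar\'e's inequality on each cube gives
\[
2^{jp}|A_{2^{j+1}}|\le C\big(\kappa2^{-jp^*}\big)^{p/N}\|u^j\|^p .
\]
Since $p+pp^*/N=p^*$, it follows that
\[
\|u\|_{p^*}^{p^*}\le C\sum_j2^{jp^*}|A_{2^{j+1}}|\le C\kappa^{p/N}R^p .
\]
Fix $\kappa$ so that the right hand side is at most $\eta^{p^*}$.

For every $u$, Jensen's inequality gives
\[
\sum_i|b_i(u)|^{p^*}\le\kappa^{-1}\sum_j\int|u^j|^{p^*}dx
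\le\kappa^{-1}\|u\|_{p^*}^{p^*}.
\]
So there is $J$ such that, whenever $\|u\|\le R$, at most $J$ of the numbers
$|b_i(u)|$ exceed $1/2$. With $\Theta(\tau)=\sgn(\tau)(|\tau|-1/2)_+$, define
\[
P(u)=\sum_{i\ge1}\Theta(b_i(u))\,\big(2^{-i},2^{-2i},\dots,2^{-Ji}\big).
\]
The series converges uniformly, so $P$ is odd and continuous. Any $J$ of the
vectors in it are linearly independent, by Vandermonde's determinant. Hence
$\|u\|\le R$ and $P(u)=0$ force $|b_i(u)|\le1/2$ for all $i$, and therefore
$\|u\|_{p^*}\le\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods
in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973),
349--381.

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and
J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions
of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
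\textbf{22} (1995), 241--273.

\bibitem{BBD} M. Bhakta, N. Biswas and P. Das, \emph{Brezis--Nirenberg problems
for mixed local-nonlocal operators with superlinear perturbations: compactness
and applications}, arXiv:2605.25157.

\bibitem{BN} H. Br\'ezis and L. Nirenberg, \emph{Positive solutions of nonlinear
elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math.
\textbf{36} (1983), 437--477.

\bibitem{CPY} D. Cao, S. Peng and S. Yan, \emph{Infinitely many solutions for
$p$-Laplacian equation involving critical Sobolev growth}, J. Funct. Anal.
\textbf{262} (2012), 2861--2902.

\bibitem{CP} L. Carletti and B. Premoselli, \emph{A priori bounds for
energy-bounded solutions of critical polyharmonic equations}, arXiv:2605.29690.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Concentration estimates and
multiple solutions to elliptic problems at critical growth}, Adv. Differential
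Equations \textbf{7} (2002), 1257--1280.

\bibitem{DKLT} R. A. DeVore, G. Kyriazis, D. Leviatan and V. M. Tikhomirov,
\emph{Wavelet compression and nonlinear $n$-widths}, Adv. Comput. Math.
\textbf{1} (1993), 197--214.

\bibitem{LM} J. Lang and Z. Mihula, \emph{Different degrees of non-compactness
for optimal Sobolev embeddings}, arXiv:2211.07282.

\bibitem{L} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res.
Lett. \textbf{10} (2003), 659--669.

\bibitem{R} P. H. Rabinowitz, \emph{Minimax methods in critical point theory with
applications to differential equations}, CBMS Regional Conf. Ser. in Math.
\textbf{65}, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{Nonexistence results for nonlocal
equations with critical and supercritical nonlinearities}, Comm. Partial
Differential Equations \textbf{40} (2015), 115--133.

\bibitem{S} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations
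elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier
(Grenoble) \textbf{15} (1965), 189--258.

\bibitem{V} J. V\'etois, \emph{A priori estimates and application to the symmetry
of solutions for critical $p$-Laplace equations}, J. Differential Equations
\textbf{260} (2016), 149--161.

\bibitem{WX} C.-H. Wang and C.-L. Xiang, \emph{Infinitely many solutions for
quasilinear elliptic equations involving double critical terms and boundary
geometry}, arXiv:1407.7982.

\bibitem{YY} S. Yan and J. Yang, \emph{Infinitely many solutions for an elliptic
problem involving critical Sobolev and Hardy--Sobolev exponents}, Calc. Var.
Partial Differential Equations \textbf{48} (2013), 587--610.

\bibitem{Log} \emph{Universal sign change of finite-energy solutions for the
fractional logarithmic Laplacian}, preprint, arXiv:2612.43118.

\end{thebibliography}

\end{document}
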